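# Optimal Generalized Meta-Analysis Across Studies with Disparate Covariates and Disparate Sample Sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generalized meta-analysis (GENMETA) estimates a regression model from summaries of reduced models and a reference sample of covariates. Its limit theory requires all sample sizes to be of the same order, and gives optimality only among choices of a weighting matrix. We propose a profiled estimator that also treats reported covariance matrices as data, and we let the sample sizes diverge at arbitrary rates. For each linear contrast, on an open dense set of parameter values, the estimator is asymptotically normal and locally asymptotically minimax among all estimators based on the reference sample and the rounded summaries. The same holds at every parameter value if the largest study has size $o(m^2)$, where $m$ is the smallest sample size. No estimator can relax this condition in general. For analytic models, our estimator nevertheless has the optimal local rate at every parameter value and for all sample sizes. Its asymptotic variance never exceeds that of optimally weighted GENMETA and can be smaller by an unbounded factor. In the jointly normal linear model it equals the bound for pooled individual data.

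## 1 Introduction

Meta-analysis combines studies without exchanging individual records. When all studies fit the same model, it typically loses nothing asymptotically (Olkin and Sampson, 1998; Lin and Zeng, 2010). For studies with different covariates, Kundu, Tang and Chatterjee (2019) introduced GENMETA. It uses an identity of Chatterjee et al. (2016) to turn reduced-model estimates into moment equations, which are evaluated on a reference sample. Their main theorem gives consistency and asymptotic normality when each ratio $n_k/n$ of study size to reference size has a finite positive limit, and it yields the best weighting matrix.

Two questions remain. The first is whether another estimator can do better with the same data. The covariance matrix reported by a study carries information about the covariate distribution, but GENMETA uses it only as a weight. The second is what happens when the sample sizes have different orders. This is common: the application of Kundu et al. pairs 300 reference subjects with more than 18,000 study subjects.

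The closest work on efficiency concerns an internal study with observed outcomes. Zhang et al. (2020) add a Gaussian term for external summaries to an empirical likelihood, and our criterion adapts theirs. Hu et al. (2022) derive the bound for regular asymptotically linear estimators when the internal data identify the target and the sample sizes are proportional. For linear models, Frostig and Heller (2022) and Li, Cai and Li (2022) quantify the error due to a reference panel. Also for linear models, Becker and Wu (2007) exploit the link between coefficient covariances and design matrices, and Norton et al. (2026) insert study covariate covariances into a linear version of GENMETA.

For moment equations with several rates, Antoine and Renault (2012) prove normality. In the general nonlinear case they restrict the fastest rate in terms of the square of the slowest. Dovonon, Atchadé and Doko Tchatoka (2022) give related efficiency bounds. Radchenko (2008) studies general mixed-rate limits, and Han and McCloskey (2019) use nonlinear reparametrization to separate rates.

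In this article we answer both questions with one estimator. Theorem 1 gives its normal limit and a matching lower bound for all estimators. Outside a nowhere dense set of parameter values, the theorem needs no relation between the sample sizes. Theorem 2 shows that the exceptional set cannot be removed, and that in analytic models the estimator is rate optimal even on that set.

## 2 Models and Methods

### 2.1 Model Formulation

A pair $(\beta,G)$ specifies the law under which $X\sim G$ and $Y\mid X$ follows the maximal model $f(y\mid x;\beta)$, with $\beta\in\mathbb R^p$. The true pair is $(\beta^*,F)$. There are $K$ independent studies, each a random sample of size $n_k$, and an independent reference sample $X_1,\dots,X_n$ with empirical measure $F_n$. We write $Gg=\int g\,dG$ and
$$m=\min(n,n_1,\dots,n_K),\qquad n_{\max}=\max(n_1,\dots,n_K).$$
Limits are taken along any sequence of sample sizes with $m\to\infty$.

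Study $k$ observes covariates $X_{A_k}$ and computes a root $\hat\tau_k$ of the sample mean of an estimating function $\psi_k(Y,X_{A_k};\tau_k)$. Its report $\hat t_k$ is a known smooth function $h_k(\hat\tau_k)$, with each entry rounded to the nearest multiple of $\eta_k=o(n_k^{-1/2})$. The value $\eta_k=0$ means no rounding.

If $\psi_k$ is the reduced-model score $s_k$ and $h_k$ is the identity, the report is the usual estimate $\hat\theta_k$. To include its covariance estimate $S_k$, take $\tau_k=(\theta_k,J_k,M_k)$ and append to $s_k$ the distinct entries of $-\nabla s_k-J_k$ and $s_ks_k^T-M_k$. Then $n_kS_k$ is $\hat J_k^{-1}$ or $\hat J_k^{-1}\hat M_k\hat J_k^{-1}$. Other choices of $h_k$ cover studies that give only standard errors or only some coefficients.

Our general lower bounds use the precision condition
$$n_k\eta_k\to\infty\quad(k=1,\dots,K).\tag{P}$$
It allows rounding far below the standard error. Without a limit on precision, one number can encode a dataset: the exact mean of a variable with values in $\{0,1,\sqrt2\}$ determines its empirical distribution.

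Stack the $\tau_k$ into $\tau\in\mathbb R^q$ and the $h_k(\tau_k)$ into $h(\tau)\in\mathbb R^d$, and put $\gamma=(\beta,\tau)$. Let $U(x;\gamma)$ stack the vectors $E_\beta(\psi_k\mid X=x)$, and let $V_k(x;\gamma)=E_\beta(\psi_k\psi_k^T\mid X=x)$. The true value $\gamma^*$ satisfies $FU(\gamma^*)=0$. Put $t^*=h(\tau^*)$ and, at $\gamma^*$,
$$\Gamma=F\partial_\beta U,\qquad W=F\partial_\tau U,\qquad H=\partial_\tau h,\qquad \Delta=F(UU^T).$$
The matrices $W$ and $H$ are block diagonal. Define
$$\Sigma_k=H_kW_k^{-1}(FV_k)W_k^{-T}H_k^T,\qquad D=-HW^{-1}\Gamma,$$
$$\Omega=n^{-1}HW^{-1}\Delta W^{-T}H^T+\operatorname{diag}(\Sigma_k/n_k),\qquad B=(D^T\Omega^{-1}D)^{-1}.\tag{1}$$
When only the $\hat\theta_k$ are used, (1) is the covariance of optimally weighted GENMETA, which we denote by $B_0$. We fix a contrast $c\ne0$ and write $\sigma^2=c^TBc$.

### 2.2 A Special Case Involving Two Marginal Regressions

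The following example shows the difficulty created by unequal sample sizes. Let $X_1,X_2\in\{-1,1\}$, let $\rho=E(X_1X_2)$, and let $Y=\beta_1X_1+\beta_2X_2+\varepsilon$ with independent standard normal error. Two studies of size $n_{\max}$ regress $Y$ through the origin on $X_1$ and on $X_2$, respectively. Their slopes estimate $t_1=\beta_1+\rho\beta_2$ and $t_2=\beta_2+\rho\beta_1$, so that
$$\beta_1=(t_1-\rho t_2)/(1-\rho^2).$$

Take $\beta^*=(1,0)^T$ and $F$ uniform. With $\hat\rho$ computed from the reference sample, the plug-in estimator satisfies
$$\hat\beta_1-1=(\hat t_1-1)+\hat\rho^2+o_p(n_{\max}^{-1/2}+n^{-1}).$$
Formula (1) accounts only for the first term and gives variance $1/n_{\max}$. The second term is of order $1/n$, and it matters once $n_{\max}$ reaches order $n^2$. This happens because $\partial\beta_1/\partial\rho$ vanishes at the true value but not nearby. We will see that, in general, the normal approximation can fail only where some derivative changes rank.

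### 2.3 Profiled Generalized Meta-Analysis

For real weights with $\sum_iw_i=n$, let $F_w=n^{-1}\sum_iw_i\delta_{X_i}$. Call $(\gamma,w)$ *feasible* if $\gamma$ lies in the compact parameter set $\mathcal D$ and $F_wU(\gamma)=0$. Define
$$\mathcal Q(\gamma,w)=\sum_{i=1}^n(w_i-1)^2+\sum_{k=1}^Kn_k\{\hat t_k-h_k(\tau_k)\}^T\hat\Sigma_k^{-1}\{\hat t_k-h_k(\tau_k)\}.\tag{2}$$
Let $Q(\beta)$ be the minimum of $\mathcal Q$ over feasible points with the given $\beta$, and let $\hat\beta$ be a measurable minimizer of $Q$. To obtain $\hat\Sigma_k$, first minimize (2) with identity matrices. Then evaluate the formula for $\Sigma_k$ at the resulting $\gamma$, with $F_n$ in place of $F$.

The first sum in (2) is the Euclidean likelihood criterion of Owen (1991). Its minimum for fixed $\gamma$ is a quadratic form in $F_nU(\gamma)$, so the optimization is over $p+q$ variables.

To state the results, we describe how the limits of the reports depend on $(\beta,G)$. Regard $GU$ as an element of $C^1(\mathcal N)$, where $\mathcal N$ is a closed ball around $\gamma^*$. Let $\mathbb L$ be the space of bounded functions $b$ with $Fb=0$, under the supremum norm. Let $\mathbb E$ be the closure of $\{F(bU):b\in\mathbb L\}$ in $C^1(\mathcal N)$.

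For $(\beta,e)$ near $(\beta^*,0)$ in $\mathbb R^p\times\mathbb E$, the equation $(FU+e)(\beta,\tau)=0$ has a unique root $\tau(\beta,e)$ near $\tau^*$. Put $t(\beta,e)=h\{\tau(\beta,e)\}$, and write $t(\beta,G)$ when $e=GU-FU$. For a set $I$ of studies, let $t_I=(t_k)_{k\in I}$. We need just one of the following two conditions.

**(S)** $n_{\max}=o(m^2)$.

**(R)** For each $\nu\in\{n,n_1,\dots,n_K\}$, with $I=\{k\ge1:n_k\ge\nu\}$, the derivatives of $t_I$ and of $(t_I,c^T\beta)$ have constant rank near $(\beta^*,0)$. The derivative is taken in $(\beta,e)$ if $\nu>n$, and in $\beta$ alone if $\nu\le n$.

Condition (R) depends on the sample sizes only through their ordering. For example, it holds whenever $\Delta$ is nonsingular and every study is larger than the reference sample, because all the ranks involved are then maximal.

With $\beta$ restricted to a small fixed ball around $\beta^*$, define
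$$\mathcal A(M)=\big\{(\beta,G):\ \|dG/dF-1\|_\infty\le Mn^{-1/2},\ \ |t_k(\beta,G)-t_k^*|\le Mn_k^{-1/2}\text{ for all }k\big\}.$$
A *local sequence* is a sequence of laws in $\mathcal A(M)$ for some fixed $M$. The constant sequence $(\beta^*,F)$ is one example.

**Theorem 1 (Asymptotic Normality and Optimality of $\hat\beta$).** *Suppose that Assumptions (A1)–(A5) in the appendix hold, together with (S) or (R). Parts (a) and (b) hold under every local sequence $(\beta,G)$.*

*(a) The estimator is consistent, and $c^T(\hat\beta-\beta)/\sigma\to N(0,1)$ in distribution. Under (S), also $B^{-1/2}(\hat\beta-\beta)\to N(0,I_p)$.*

*(b) For $a>0$, the supremum and infimum of $c^T\beta'$ over $\{\beta':Q(\beta')\le Q(\hat\beta)+a^2\}$ equal $c^T\hat\beta\pm a\sigma+o_p(\sigma)$. Moreover, $Q(\hat\beta)\to\chi^2_{d-p}$ in distribution.*

*(c) Suppose that (P) holds. Let $\ell(x)\ge0$ be a bounded, continuous, nondecreasing function of $|x|$. Every estimator $\tilde\phi$ based on the reference sample and the reports satisfies*
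$$\lim_{M\to\infty}\liminf\ \sup_{(\beta,G)\in\mathcal A(M)}E_{\beta,G}\,\ell\{(\tilde\phi-c^T\beta)/\sigma\}\ \ge\ E\,\ell\{N(0,1)\},$$
*with equality for $\tilde\phi=c^T\hat\beta$.*

Part (b) supplies confidence intervals and a counterpart of the GENMETA diagnostic test. The next result shows that (R) is the typical case. Call a pair *regular* if the ranks in (R) are locally constant there for every set $I$ and for both kinds of derivative. At a regular pair, (R) holds for all sample sizes.

**Proposition 1.** *Assume (A2) and (A4). In a small neighborhood of $(\beta^*,0)$ in $\mathbb R^p\times\mathbb L$, the points $(\beta,b)$ for which $(\beta,(1+b)F)$ is regular form an open dense set. If $F$ has finite support and $U$ and $h$ are analytic in the parameters, the remaining points have Lebesgue measure zero.*

### 2.4 Exceptional Parameter Values

One would like Theorem 1 to hold with neither (S) nor (R). That is impossible for any estimator, but rate optimality survives. Say that an estimator of $c^T\beta$ has *local rate* $a_m>0$ if its error is $O_p(a_m)$ under every local sequence. In the spirit of Donoho and Liu (1991), define the modulus
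$$\omega(M)=\sup\{|c^T(\beta-\beta^*)|:(\beta,G)\in\mathcal A(M)\}.$$

**Theorem 2 (Sharpness and Rate Optimality at Every Point).**

*(a) In the model of Section 2.2, let $c=(1,0)^T$ and suppose that $\liminf n_{\max}/m^2>0$. For every estimator $\tilde\phi$ and every $a>0$, with or without rounding,*
$$\lim_{M\to\infty}\liminf\ \sup_{\mathcal A(M)}\operatorname{pr}(|\tilde\phi-\beta_1|>a\sigma)\ge1/2.$$

*(b) Assume (A1)–(A4), the analyticity assumption (A6), and (P). For arbitrary sample sizes, the following are equivalent:*

1. *Some estimator has local rate $a_m$.*
2. *$\omega(M)=O(a_m)$ for every $M$.*
3. *$c^T\hat\beta$ has local rate $a_m$.*

*Further, under every local sequence, the set $\{\beta':Q(\beta')\le\chi^2_{q+d,1-\alpha}\}$ has asymptotic coverage at least $1-\alpha$. Its width in direction $c$ is $O_p(a_m)$ for every such $a_m$.*

Part (b) does not require the rank assumption (A5). The estimator is the same in both theorems, so it can be computed without knowing which case applies.

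### 2.5 Comparison with GENMETA and Pooled Analysis

**Proposition 2.**

*(a) If each report includes $\hat\theta_k$, then $B\preceq B_0$.*

*(b) Let $X_1,X_2$ be the dummy variables of a factor with three levels of positive probability. Let the maximal model be logistic with an intercept and two nonzero slopes. Suppose study $k=1,2$ fits a logistic model with an intercept and $X_k$, and reports its coefficients and the standard error of its intercept. Let $n_1=n_2>n$. Then (R) holds, and $B_{jj}/(B_0)_{jj}=O(n/n_1)$ for every coefficient $j$.*

*(c) Let the maximal model be a normal linear regression with an intercept and unknown variance, and let the true $F$ be nondegenerate normal. Suppose each study reports its least squares coefficients, including the intercept, and their usual covariance matrix. Suppose each covariate occurs in some study. Then $B$ equals the semiparametric efficiency bound based on the reference sample and all individual records $(Y,X_{A_k})$.*

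Part (b) shows that using the standard errors as data can improve the rate of convergence. Part (c) extends the equivalence of meta-analysis and pooled analysis to normal linear models with disparate covariates.

## 3 Discussion

The profiled estimator is efficient for all sample sizes at regular parameter values, and at all parameter values under (S). In analytic models it is rate optimal in the remaining cases, where we have not determined the exact minimax constant.

Our results keep $K$ and the dimensions fixed. Like the theorem of Kundu et al., they assume a common population and a correct maximal model. We require one more derivative than that theorem, stronger moment conditions, and an explicit estimating equation for each report. We have not studied finite-sample performance. A reported covariance matrix reflects the covariate distribution of its own study, so using it as data may increase sensitivity to differences between populations. The diagnostic statistic $Q(\hat\beta)$ should therefore be examined in applications.

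## Appendix

### Assumptions of Theorems 1 and 2

**(A1)** $\mathcal D$ is compact and contains $\mathcal N$. The only $\gamma\in\mathcal D$ with $FU(\gamma)=0$ and $h(\tau)=t^*$ is $\gamma^*$.

**(A2)** $U(x;\cdot)$ and $h$ are continuous on $\mathcal D$ and twice continuously differentiable on $\mathcal N$. A function in $L_2(F)$ bounds $U$ on $\mathcal D$ and its first two derivatives on $\mathcal N$. Each $V_k(x;\cdot)$ is continuous on $\mathcal N$, with an integrable bound.

**(A3)** Near $\tau_k^*$, the function $\psi_k$ is twice continuously differentiable in $\tau_k$. It and these derivatives have an envelope whose fourth moment under $(\beta,F)$ is bounded for $\beta$ near $\beta^*$. Whenever $\beta\to\beta^*$ and $\|dG/dF-1\|_\infty\to0$, the root $\hat\tau_k$ exists with probability tending to one and converges in probability to $\tau_k^*$.

**(A4)** Each $W_k$ and each $\Sigma_k$ is nonsingular. In particular, duplicated entries of a report are listed only once.

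**(A5)** $D$ has rank $p$.

**(A6)** The map $\gamma\mapsto U(\cdot;\gamma)$ into $L_2(F)^q$ is real analytic near $\gamma^*$.

When all $\hat\theta_k$ are reported, (A1) and (A5) follow from the identification and rank assumptions of Kundu et al. Assumption (A6) is used only in Theorem 2(b). It holds for linear, logistic, probit and Poisson models with bounded covariates.

## Supplementary

### S.1 Local Coordinates and Preliminary Lemmas

Write $\|\cdot\|$ for the norm of $C^1(\mathcal N)$. The evaluation map $(\gamma,g)\mapsto g(\gamma)$ is continuously differentiable. By (A4) and the implicit function theorem, $t(\beta,e)$ is therefore well defined and $C^1$. Its derivative at $(\beta^*,0)$ is
$$(\delta,e)\mapsto D\delta-HW^{-1}e(\gamma^*).\tag{3}$$
The remainder is $O(|\delta|^2+\|e\|^2)$, because $FU$ and $h$ are $C^2$ and $|e(\gamma)-e(\gamma^*)|=O(\|e\|\,|\gamma-\gamma^*|)$.

For every bounded $b$, the expectation of $b(X)\{U(X;\cdot)-FU\}$ lies in $\mathbb E$. The image of $U(X;\cdot)-FU$ in the separable space $C^1(\mathcal N)/\mathbb E$ thus integrates to zero over every event, and so vanishes almost surely. Hence, almost surely, $F_wU-FU\in\mathbb E$ for all weights $w$.

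Write $\Delta=CC^T$, where $C$ has full column rank $r\ge0$ and left inverse $C^+$. Put $z=C^+U(\cdot;\gamma^*)$. Then $U(\cdot;\gamma^*)=Cz$ almost surely, $Fz=0$ and $F(zz^T)=I_r$. Every $e\in\mathbb E$ has a unique decomposition
$$e=F\{(\lambda^Tz)U\}+\kappa,\qquad \kappa\in\mathbb E_0=\{\kappa\in\mathbb E:\kappa(\gamma^*)=0\},$$
with $\lambda=C^+e(\gamma^*)$. If $e=GU-FU$, then $\lambda=Gz$.

We use the coordinates $(v,\kappa)$, where $v=(\delta,\lambda)$ and $\delta=\beta-\beta^*$. Put $\phi(v)=c^T\delta$ and $n_0=n$, and define $T=(T_0,\dots,T_K)$ by
$$T_0(v,\kappa)=\lambda,\qquad T_k(v,\kappa)=\Sigma_k^{-1/2}\{t_k(\beta,e)-t_k^*\}.$$
At the origin, the $\kappa$-derivative of $T$ vanishes by (3). Its $v$-derivative $\dot T$ is injective under (A5). Let $R$ multiply block $k$ by $n_k^{1/2}$, and put $L=R\dot T$. Completing the square gives
$$\min_\lambda|L(\delta,\lambda)|^2=\delta^TB^{-1}\delta,\qquad \sigma=\max\{\phi(v):|Lv|\le1\}.\tag{4}$$
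Finally, put
$$Z=R\big(F_nz,\ \Sigma_1^{-1/2}(\hat t_1-t_1^*),\dots,\Sigma_K^{-1/2}(\hat t_K-t_K^*)\big).$$

**Lemma 1.** *Assume (A1)–(A4), and let $(\beta,G)$ be a local sequence with coordinates $(v,\kappa)$.*

*(i) We have $\beta\to\beta^*$, and $G^n$ is contiguous to $F^n$. Also $Z-RT(v,\kappa)\to N(0,I_{r+d})$ in distribution, so $Z=O_p(1)$.*

*(ii) Under (P), the law of $\hat t_k$ is within $o(1)$ in total variation of that of a rounded $N\{t_k(\beta,G),\Sigma_k/n_k\}$ vector. The law of all the observed data is contiguous to its law under $(\beta^*,F)$.*

*Proof.* At $\gamma=(\beta,\tau(\beta,G))$ we have $FU(\gamma)\to0$ and $h(\tau)\to t^*$. Thus $\gamma\to\gamma^*$ by (A1). The likelihood ratio of $G^n$ to $F^n$ has second moment at most $e^{M^2}$, which gives contiguity.

By (A3), a second-order expansion of the estimating equation around $\tau_k(\beta,G)$ expresses $h_k(\hat\tau_k)-t_k(\beta,G)$ as a sample mean plus $O_p(n_k^{-1})$. The summands are centered, have bounded fourth moments, and have covariance $\Sigma_k'\to\Sigma_k$.

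We use Theorem 1 of Bonis (2020). It implies that a standardized sum of $j$ independent identically distributed vectors is within $O(j^{-1/2})$ of the standard normal law in quadratic Wasserstein distance. The constant depends only on the dimension and the fourth moment. In addition, normal laws with a common mean and covariances $\Sigma_k'/n_k$ and $\Sigma_k/n_k$ are within $o(1)$ in total variation. So there is a coupling with
$$h_k(\hat\tau_k)=\check t_k+O_p(n_k^{-1}),\qquad \check t_k\sim N\{t_k(\beta,G),\Sigma_k/n_k\}.$$
Together with independence, $\eta_k=o(n_k^{-1/2})$ and the Lindeberg theorem for $F_nz$, this proves (i).

For fixed $a$, a coordinate of $\check t_k$ lies within $a/n_k$ of a rounding boundary with probability $O\{(n_k\eta_k)^{-1}\}$. Under (P), the two coupled vectors therefore have the same rounding with probability tending to one. The standardized Gaussian shifts are bounded, which gives the last assertion. ∎

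**Lemma 2.** *Assume (A1)–(A4). Under a local sequence, $Q(\hat\beta)=O_p(1)$ and $\hat\Sigma_k\to\Sigma_k$ in probability. Let $(\gamma,w)$ be any random feasible point with $\mathcal Q=O_p(1)$, and put $e=F_wU-FU$. Then $\gamma\to\gamma^*$ in probability, $\|e\|=O_p(n^{-1/2})$, and $\tau=\tau(\beta,e)$ with probability tending to one.*

*Proof.* First suppose that the matrices in (2) and their inverses are $O_p(1)$. Let $\hat I=I_r+o_p(1)$ be the sample covariance of $z$, with divisor $n$, and define
$$w_i(\lambda)=1+(\lambda-F_nz)^T\hat I^{-1}\{z(X_i)-F_nz\}.\tag{5}$$
These weights sum to $n$ and satisfy
$$F_wz=\lambda,\qquad \sum_i(w_i-1)^2=n(\lambda-F_nz)^T\hat I^{-1}(\lambda-F_nz).\tag{6}$$
Thus $(\gamma^*,w(0))$ is exactly feasible, and its criterion is $O_p(1)$ by Lemma 1.

If $\mathcal Q=O_p(1)$, the Cauchy–Schwarz inequality and (A2) show that $F_wU-F_nU$ is $O_p(n^{-1/2})$, both uniformly on $\mathcal D$ and in $C^1(\mathcal N)$. Also, $F_nU-FU$ is $o_p(1)$ uniformly on $\mathcal D$ and $O_p(n^{-1/2})$ in $C^1(\mathcal N)$. These last bounds are the uniform law of large numbers and the Donsker theorem for Lipschitz parametric classes (van der Vaart, 1998, Examples 19.8 and 19.7). Contiguity transfers them to local sequences.

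Consequently $FU(\gamma)\to0$ and $h(\tau)\to t^*$ in probability. Assumption (A1) gives $\gamma\to\gamma^*$, and local uniqueness of the root gives $\tau=\tau(\beta,e)$.

This argument applies to the preliminary fit. Hence $\hat\Sigma_k\to\Sigma_k$ by (A2), and the argument then applies to the final fit. ∎

The next lemma is the main step. It linearizes the model at all scales at once. Say that a sequence $(v,\kappa)$ *matches* $\bar v$ if
$$RT(v,\kappa)=L\bar v+o(1),\qquad \phi(v)=\phi(\bar v)+o(\sigma).$$

**Lemma 3.** *Assume (A1)–(A5), and (S) or (R).*

*(i) If $v\to0$, $\|\kappa\|=O(n^{-1/2})$ and $RT(v,\kappa)=O(1)$, then $(v,\kappa)$ matches some $\bar v$.*

*(ii) Let $\kappa_0\in\mathbb E_0$ be $O(n^{-1/2})$, and let $\kappa_1:\mathbb R^r\to\mathbb E_0$ be linear with norm $O(1)$. If $L\bar v=O(1)$, there is $v=(\delta,\lambda)=O(m^{-1/2})$ such that $(v,\kappa_0+\kappa_1\lambda)$ matches $\bar v$.*

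*Under (S), one can take $v=\bar v$ in both parts.*

*Proof.* By splitting into finitely many subsequences, we may fix the ordering of $n_0,\dots,n_K$, including ties. We construct a fixed $C^1$ map $\Psi$, with $\Psi(0,0)=0$ and derivative $(v,\kappa)\mapsto v$ at the origin, having the following property. If $|v|+\|\kappa\|=O(m^{-1/2})$ and $\bar v=\Psi(v,\kappa)$, then
$$|RT(v,\kappa)-L\bar v|+\frac{|\phi(v)-\phi(\bar v)|}{\sigma}\le o(1)\big(1+|L\bar v|+n^{1/2}\|\kappa\|\big).\tag{7}$$

*Construction under (S).* Take $\Psi(v,\kappa)=v$. Since $T_0$ is linear, the remainder bound for (3) makes the left side of (7) $O(n_{\max}^{1/2}/m)=o(1)$.

*Construction under (R).* Assign level $n_k$ to each scalar component of $T_k$. Go through the components in decreasing order of level. Keep a component whenever its row of $\dot T$ is independent of the rows already kept. This selects $p+r$ components $T_J$, with $\dot T_J$ invertible. By the inverse function theorem, $(\xi,\kappa)$ with $\xi=T_J(v,\kappa)$ is a $C^1$ coordinate system on the product of a small cube and a small ball. Set $\Psi=\dot T_J^{-1}\xi$.

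Let $T_{\ge\nu}$ denote all components of level at least $\nu$, and let $\xi_{\ge\nu}$ denote those among them that were kept. The number kept equals the rank of $\dot T_{\ge\nu}$. Since $\xi=\dot T_J\bar v$,
$$\nu^{1/2}|\xi_{\ge\nu}|\le|L\bar v|.\tag{8}$$

If $\nu>n$, the total derivative of $T_{\ge\nu}$ has constant rank by (R). The differential of each of its components is then a combination of the differentials of $\xi_{\ge\nu}$. So $T_{\ge\nu}$ is a function of $\xi_{\ge\nu}$ alone.

If $\nu\le n$, then $T_{\ge\nu}$ includes $\lambda$. Its $v$-derivative has rank $r+\operatorname{rank}\partial_\beta t_I$, which is constant by (R). The same argument at fixed $\kappa$ shows that $T_{\ge\nu}$ is a function of $(\xi_{\ge\nu},\kappa)$.

In the new coordinates, the linear part of $T$ at the origin is $\dot T\dot T_J^{-1}\xi=\dot T\bar v$. A component of level $\nu$ therefore differs from its linear part by
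$$o\big(|\xi_{\ge\nu}|+1\{\nu\le n\}\|\kappa\|\big).\tag{9}$$
Multiplying by $\nu^{1/2}$ and using (8) bounds the first term of (7).

For the second term, let $\nu$ be the largest level for which $\phi$ lies in the row space of $\dot T_{\ge\nu}$. Applying the preceding argument to $(T_{\ge\nu},\phi)$ bounds $\phi(v)-\phi(\bar v)$ by (9). By the choice of $\nu$, there is a fixed $v'$ with $\phi(v')=1$ that is annihilated by every row of higher level. Thus $|Lv'|=O(\nu^{1/2})$, and (4) gives $1/\sigma=O(\nu^{1/2})$. This proves (7).

*Proof of (i).* We have $\dot Tv=T(v,\kappa)+o(|v|+\|\kappa\|)$, and $\dot T$ is injective. Hence $v=O(m^{-1/2})$. Now (7) first gives $L\bar v=O(1)$ and then gives the match.

*Proof of (ii).* Injectivity gives $\bar v=O(m^{-1/2})$. Consider the map
$$v\mapsto\bar v+v-\Psi(v,\kappa_0+\kappa_1\lambda)$$
on the ball of radius $|\bar v|+m^{-1/2}$ around zero. Eventually it maps this ball into itself, with Lipschitz constant $o(1)$. Its fixed point satisfies $\Psi=\bar v$. At that point, (7) gives
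$$n^{1/2}|\lambda|\le|RT|\le O(1)+o(1)\,n^{1/2}|\lambda|.$$
So $\lambda=O(n^{-1/2})$, and the right side of (7) is $o(1)$. ∎

Lemma 3 holds for all deterministic sequences. It therefore also holds for random ones, with $O_p$ and $o_p$ in place of $O$ and $o$.

### S.2 Proof of Theorem 1

*Parts (a) and (b).* Consistency follows from Lemmas 1 and 2. We compare (2) with a linear least squares problem.

Take a feasible point with $\mathcal Q=O_p(1)$ and coordinates $(v,\kappa)$. Since $\lambda-F_nz=n^{-1}\sum_i(w_i-1)z(X_i)$, the Cauchy–Schwarz inequality gives
$$n|\lambda-F_nz|^2\le\{1+o_p(1)\}\sum_i(w_i-1)^2.$$
Hence $\mathcal Q\ge|Z-RT(v,\kappa)|^2-o_p(1)$. By Lemmas 2 and 3(i), the point matches some $\bar v$ with
$$\mathcal Q\ge|Z-L\bar v|^2-o_p(1).\tag{10}$$

Conversely, for the weights (5), the coordinate $\kappa$ is affine in $\lambda$, with intercept $O_p(n^{-1/2})$ and slope $O_p(1)$. By Lemma 3(ii) and (6), every $\bar v$ with $L\bar v=O_p(1)$ is matched by a feasible point with
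$$\mathcal Q=|Z-L\bar v|^2+o_p(1).\tag{11}$$

Let $\tilde v=(L^TL)^{-1}L^TZ$, so that $|Z-L\bar v|^2=|Z-L\tilde v|^2+|L(\bar v-\tilde v)|^2$. Apply (11) to $\tilde v$ and (10) to the minimizer of $\mathcal Q$. The minimizer then matches a $\bar v$ with $|L(\bar v-\tilde v)|=o_p(1)$. By (4),
$$Q(\hat\beta)=|Z-L\tilde v|^2+o_p(1),\qquad c^T(\hat\beta-\beta^*)=\phi(\tilde v)+o_p(\sigma).$$

By Lemma 3(i), the local sequence itself matches some deterministic $\bar v_0$. By Lemma 1, $Z_0=Z-L\bar v_0\to N(0,I_{r+d})$. Up to $o_p(1)$, the ratio $c^T(\hat\beta-\beta)/\sigma$ equals $\phi\{(L^TL)^{-1}L^TZ_0\}/\sigma$. By (4), this is the inner product of $Z_0$ with a deterministic unit vector. Likewise, $Z-L\tilde v$ is a deterministic orthogonal projection of $Z_0$ of rank $d-p$.

The normal and chi-squared limits follow by passing to subsequences on which the unit vector and the projection converge. Under (S), we have $v=\bar v$, so $c$ may vary with the sample sizes. The Cramér–Wold device then gives the joint limit.

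For the interval, (10) and (4) show that each $\beta'$ in the stated set satisfies $|c^T(\beta'-\hat\beta)|\le\{a+o_p(1)\}\sigma$, uniformly. Choose $\bar v_1$ with $|L\bar v_1|=1$ and $\phi(\bar v_1)=\sigma$. Applying (11) to $\tilde v\pm a'\bar v_1$, for each $0<a'<a$, shows that both endpoints are reached.

*Part (c).* Equality for $c^T\hat\beta$ follows from (a), which holds along every sequence in $\mathcal A(M)$.

Suppose the inequality fails for some $\tilde\phi$. By a diagonal argument, there is a subsequence and $M\to\infty$ along which its maximal risk stays below the bound by a fixed amount. Pass to a further subsequence on which $L\bar v_1$ converges to a unit vector $(\zeta_0,\dots,\zeta_K)$.

Fix $\epsilon>0$. Truncating, centering and linearly rescaling $z$ gives $b\in\mathbb L^r$ with $F(zb^T)=I_r$ and $F(bb^T)\preceq(1+\epsilon)I_r$. For $G=(1+\lambda^Tb)F$ we have $Gz=\lambda$, and $\kappa$ is linear in $\lambda$. For each real $a$, Lemma 3(ii) applied to $a\bar v_1$ therefore provides a local sequence $(\beta_a,G_a)$ with
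$$RT\to a(\zeta_0,\dots,\zeta_K),\qquad c^T(\beta_a-\beta^*)/\sigma\to a.$$

By Lemma 1(ii), replacing the reports by rounded Gaussian vectors changes each risk by $o(1)$. Consider the experiment consisting of the reference sample and the unrounded Gaussian vectors. Expanding $\sum_i\log\{1+\lambda^Tb(X_i)\}$ shows that it is locally asymptotically normal in $a$, with information
$$\mathcal I=\zeta_0^TF(bb^T)\zeta_0+\sum_{k\ge1}|\zeta_k|^2\in[1,1+\epsilon].$$

The Hájek–Le Cam theorem (van der Vaart and Wellner, 1996, Theorem 3.11.5) now applies. For any estimator of $a$, the supremum over finite sets of $a$ of the lower limit of the maximal risk is at least $E\ell\{N(0,\mathcal I^{-1})\}$. Apply this to $(\tilde\phi-c^T\beta^*)/\sigma$, using the uniform continuity of $\ell$. For small $\epsilon$, we obtain a contradiction. ∎

### S.3 Proof of Proposition 1

Replacing $F$ by $(1+b)F$, with $\|b\|_\infty<1$, does not change $\mathbb E$. Regularity is an open condition by definition, so we prove density.

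Write $\gamma(\beta,e)=(\beta,\tau(\beta,e))$ and $\mathbb E(\gamma)=\{e(\gamma):e\in\mathbb E\}$. Consider the finitely many ranks in question, together with $\dim\mathbb E\{\gamma(\beta,F(bU))\}$. These are bounded, integer-valued, lower semicontinuous functions of $(\beta,b)$. They are therefore all locally constant on an open dense subset of the neighborhood in $\mathbb R^p\times\mathbb L$.

Take a point of this subset, relabel it $(\beta^*,F)$, and define $C$, $r$ and $z$ there. It remains to show that the ranks are locally constant in $\mathbb R^p\times\mathbb E$. By lower semicontinuity, it suffices to show that they cannot increase.

Choose $b\in\mathbb L^r$ with $F(zb^T)=I_r$. Put $e_\lambda=F\{(\lambda^Tb)U\}$ and $\gamma_{\beta,\lambda}=\gamma(\beta,e_\lambda)$. Note that $C^+e_\mu(\gamma^*)=\mu$. For $(\beta,\lambda)$ near $(\beta^*,0)$, it follows that $C^+$ maps $\mathbb E(\gamma_{\beta,\lambda})$ onto $\mathbb R^r$. That space has dimension $r$, so $C^+$ is injective on it.

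Consider the equation
$$C^+(e-e_\lambda)(\gamma_{\beta,\lambda})=0.$$
Its $\lambda$-derivative at the base point is $-I_r$. For each $(\beta,e)$ near $(\beta^*,0)$, it thus has a small solution $\lambda$. Injectivity gives $(e-e_\lambda)(\gamma_{\beta,\lambda})=0$.

Consequently, the root $\tau$ is constant along the segment $e_\lambda+s(e-e_\lambda)$, $0\le s\le1$. Along this segment, the derivative of $t$ has the form (3), evaluated at $\gamma_{\beta,\lambda}$, with $W$ and $\Gamma$ affine in $s$. Every minor of every derivative in question is therefore a rational function of $s$ without poles on $[0,1]$.

Suppose that $e=F(b'U)$ with $b'\in\mathbb L$. For small $s$, the segment then corresponds to perturbations of small supremum norm. Minors of order greater than the base rank vanish for these $s$, and hence also at $s=1$. Such $e$ are dense in $\mathbb E$, so the minors vanish for all nearby $e$. This proves regularity.

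If $F$ has finite support, then $\mathbb L$ is finite dimensional and maps onto $\mathbb E$. In the analytic case, each rank is maximal, and hence locally constant, outside the zero set of a nonzero analytic function. That set is null. ∎

### S.4 Proof of Theorem 2

*Part (a).* Here $\sigma=n_{\max}^{-1/2}$ and, eventually, $m=n$. For $s>0$, put $\rho=sn^{-1/2}$ and
$$G_s=(1+\rho x_1x_2)F,\qquad \beta_s=(1,-\rho)^T/(1-\rho^2).$$
Then $t(\beta_s,G_s)=(1,0)^T=t^*$ exactly, so this pair lies in $\mathcal A(s)$. Its first coefficient is $1+s^2/n+O(n^{-2})$.

Before rounding, $n_{\max}^{1/2}(\hat t_k-t_k^*)$ is the sum of a standard normal variable and an independent variable whose weak limit does not depend on $s$. Convolution with a normal density turns weak convergence into convergence in total variation. The laws of the reports at $s$ and $s+\epsilon$ are therefore within $o(1)$ in total variation.

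The chi-squared divergence between the two reference laws tends to $e^{\epsilon^2}-1$. For $\epsilon\le1$, the two laws of the observed data are thus within $\epsilon+o(1)$ in total variation.

The two targets differ by $\{2s\epsilon+\epsilon^2+o(1)\}/n$. Since $n\sigma=O(1)$, this eventually exceeds $2a\sigma$ if $s$ is a sufficiently large constant. Under one of the two laws, the error then exceeds $a\sigma$ with probability at least $\{1-\epsilon-o(1)\}/2$. Let $\epsilon\to0$. ∎

For part (b), we must control combinations of moment functions whose variances may be arbitrarily small. Put
$$g_{a,\gamma}=a^T\{U(\cdot;\gamma)-FU(\gamma)\},\qquad a\in\mathbb R^q.$$
The use of resolution of singularities to normalize an empirical process follows Watanabe (2009).

**Lemma 4.** *Under (A2) and (A6), there are mean-zero functions $\chi_j$ with $\sum_j\|\chi_j\|_2<\infty$ and the following property. Outside a single $F$-null set, for all $a$ and all $\gamma$ in a small closed ball around $\gamma^*$,*
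$$g_{a,\gamma}=\|g_{a,\gamma}\|_2\sum_j\alpha_j(a,\gamma)\chi_j,\qquad |\alpha_j(a,\gamma)|\le1.$$

*Proof.* The function $\Phi(a,\gamma)=\|g_{a,\gamma}\|_2^2$ is analytic on the product of $\mathbb R^q$ and an open ball. If it is identically zero, the claim follows from continuity in $(a,\gamma)$.

Otherwise we use Hironaka's theorem, in the form proved by Bierstone and Milman (1988, Section 4). For a nonzero analytic function $\Phi$ on a connected real analytic manifold, there is a proper surjective analytic map $\pi$ from another analytic manifold such that $\Phi\circ\pi$ is locally a monomial times a nonvanishing analytic function. Since our $\Phi$ is nonnegative, the monomials have even exponents.

By homogeneity, we may assume $|a|\le1$. By properness, the preimage of the relevant compact set is covered by finitely many coordinate cubes $|y|_\infty\le\epsilon$, with $\epsilon$ depending on the cube. We take them small enough that, on each, for some multi-index $\iota$ and constant $c_1$,
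$$c_1^{-1}|y^\iota|\le\|g_{\pi(y)}\|_2\le c_1|y^\iota|,\qquad g_{\pi(y)}=\sum_\mu f_\mu y^\mu,\qquad \sum_\mu\|f_\mu\|_2\,\epsilon^{|\mu|}<\infty.$$

The upper bound forces $f_\mu=0$ unless $\mu\ge\iota$ coordinatewise, as one sees by letting each coordinate tend to zero. Take the $\chi_j$ to be the functions $c_1\epsilon^{|\mu-\iota|}f_\mu$ from all the cubes. The lower bound then gives the representation in $L_2(F)$. For almost every $x$, both $g_{\pi(y)}(x)$ and its series are continuous in $y$. The representation therefore holds outside one null set. ∎

*Part (b).* Clearly 3 implies 1.

To show that 1 implies 2, let $\tilde\phi$ have local rate $a_m$, and take any local sequence $(\beta,G)$. Under it, $\tilde\phi-c^T\beta=O_p(a_m)$. By the contiguity in Lemma 1(ii), also $\tilde\phi-c^T\beta^*=O_p(a_m)$. Hence $c^T(\beta-\beta^*)=O(a_m)$, which is 2.

To show that 2 implies 3, work under any local sequence and take any random feasible $(\gamma,w)$ with $\mathcal Q=O_p(1)$. Write $\gamma=(\beta',\tau)$. Put $\bar\chi=\sum_j|\chi_j|\in L_2(F)$. Let the vector $z_\gamma$ be an orthonormal basis of $\{g_{a,\gamma}:a\in\mathbb R^q\}$, consisting of functions of that form.

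By Lemmas 2 and 4, with probability tending to one, each entry of $z_\gamma$ is bounded by $\bar\chi$. Each entry of $F_wz_\gamma$ is then bounded by
$$\sum_j|F_n\chi_j|+n^{-1/2}\Big\{\sum_i(w_i-1)^2\Big\}^{1/2}(F_n\bar\chi^2)^{1/2}=O_p(n^{-1/2}).$$
Here we used $E_F\sum_j|F_n\chi_j|\le n^{-1/2}\sum_j\|\chi_j\|_2$ and contiguity.

Choose $a_0$ with $qF(\bar\chi^21\{\bar\chi>a_0\})\le1/2$. Let $b_\gamma$ be $z_\gamma1\{\bar\chi\le a_0\}$, centered under $F$. Its entries are bounded by $2a_0$, and $F(z_\gamma b_\gamma^T)\succeq I/2$. Define
$$G'=(1+\mu^Tb_\gamma)F,\qquad \mu=\{F(z_\gamma b_\gamma^T)\}^{-1}F_wz_\gamma.$$
Then $\|dG'/dF-1\|_\infty=O_p(n^{-1/2})$ and $G'z_\gamma=F_wz_\gamma$.

By Lemma 4, every $g_{a,\gamma}$ of norm zero vanishes at the sample points. It follows that $G'U(\gamma)=F_wU(\gamma)=0$ exactly. Hence
$$t_k(\beta',G')=h_k(\tau_k)=t_k^*+O_p(n_k^{-1/2}).$$
For each $\epsilon>0$, there is thus an $M$ such that, eventually, $(\beta',G')\in\mathcal A(M)$ with probability at least $1-\epsilon$. On that event, $|c^T(\beta'-\beta^*)|\le\omega(M)$. The true value along the local sequence obeys a bound of the same form. This proves 3, and also the assertion about the width.

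For coverage, let $\gamma=(\beta,\tau(\beta,G))$ correspond to the true local sequence. Use (5) with $z_\gamma$ in place of $z$ and with $\lambda=Gz_\gamma$. The resulting point is feasible. The common envelope $\bar\chi$ gives the law of large numbers for the sample covariance and the Lindeberg condition for the sample mean. Along any subsequence on which $z_\gamma$ has a fixed dimension $r'\le q$, the criterion at this point therefore converges to $\chi^2_{r'+d}$. It bounds $Q(\beta)$ from above, which proves coverage. ∎

### S.5 Proof of Proposition 2

*(a)* Let $P$ select the coefficients from the reports. Then $B_0^{-1}=D^TP^T(P\Omega P^T)^{-1}PD$. The claim follows from $P^T(P\Omega P^T)^{-1}P\preceq\Omega^{-1}$.

*(b)* Let $\pi_j$ and $\mu_j$ be the probability and the outcome risk of level $j=0,1,2$. The limits of the reported coefficients are in smooth one-to-one correspondence with $\mu_1$, $\mu_2$ and
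$$\bar\mu_j=\frac{\pi_0\mu_0+\pi_j\mu_j}{\pi_0+\pi_j}\qquad(j=1,2).$$
Since $\mu_j\ne\mu_0$, any small change in $\mu_0$ can be offset by smooth changes in $\pi_1/\pi_0$ and $\pi_2/\pi_0$. This gives a fixed direction that changes all three coefficients of the maximal model and none of the reduced-model coefficients. Applying (4) to the coefficients alone shows that $n(B_0)_{jj}$ is bounded away from zero.

In study $k$, the limit of $n_k$ times the squared standard error of the intercept is $\{(1-\pi_k)\bar\mu_{3-k}(1-\bar\mu_{3-k})\}^{-1}$. Once it is included, $(\beta,\pi_1,\pi_2)$ is a smooth function of $t$, so the derivative of $t$ is injective. The only set in (R) is $I=\{1,2\}$. All the ranks are therefore maximal, and (R) holds. Injectivity also gives $|Lv|^2\ge c_1n_1|v|^2$ for some $c_1>0$. By (4), $B=O(1/n_1)$.

*(c)* The inverse of $n_kS_k$ is the design moment matrix divided by the residual variance. The intercept entry of the design moment matrix equals one, so both can be recovered. Each report is thus smoothly equivalent to the first two sample moments of $(Y,X_{A_k})$, and we take these moments as $\hat\tau_k$.

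Let $\Pi_k$ be the orthogonal projection onto the centered polynomials of degree at most two in $(Y,X_{A_k})$. Let $s_\beta$ be the score of the maximal model. For a mean-zero $b\in L_2(F)$ and $\lambda=F(zb)$, differentiating the moments gives
$$|\dot T_k(\delta,\lambda)|=\|\Pi_k(\delta^Ts_\beta+b)\|_2.$$
The efficient information $\mathcal I_{\rm pool}$ of the pooled records, with $F$ unknown, is given by
$$\delta^T\mathcal I_{\rm pool}\delta=\inf_b\Big\{n\|b\|_2^2+\sum_kn_k\big\|E(\delta^Ts_\beta+b\mid Y,X_{A_k})\big\|_2^2\Big\}.$$

We have $\|b\|_2\ge|\lambda|$, and the conditional expectation has norm at least that of the projection $\Pi_k$. Hence (4) gives $\mathcal I_{\rm pool}\succeq B^{-1}$.

For $b=\lambda^Tz$, the function $\delta^Ts_\beta+b$ is a centered quadratic polynomial in $(Y,X)$. Under joint normality, its conditional expectation is again a centered quadratic polynomial, and so equals its projection $\Pi_k$. Minimizing over $\lambda$ gives $\mathcal I_{\rm pool}\preceq B^{-1}$. ∎
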